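\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\rk}{\mathsf{r}}
\newcommand{\pk}{\mathsf{p}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sign}

\title{Steady states and their breakdown\\ in an Elo-type rating model with matchmaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the kinetic Elo model for players of varying strength when opponents are chosen according to their ratings. Steady states are known to exist if everybody plays everybody. We show that matchmaking can destroy them. If games are restricted to a rating window of small width $\ell$, there is no steady state and every solution with finite variance spreads at the rate $t^{1/3}$. The rating error diverges at the same rate, and the rating scale is compressed by a factor of order $\ell^{2/3}$. If the matching rate decays like the power $-p$ of the rating difference, steady states exist for all widths if and only if $p\le2$. For $p>2$ they exist for wide windows and do not exist for narrow ones.
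\end{abstract}

\section{Introduction}

The Elo system estimates the unobservable strength $\rho$ of a player by a rating $R$, which is corrected after every game. Jabin and Junca \cite{JJ} described a large population of players by a kinetic equation. They proved that ratings converge to strengths when the strengths are constant and everybody plays everybody. D\"uring, Torregrossa and Wolfram \cite{DTW} allowed the strengths to change through learning and random fluctuations. In their model the distribution $f$ of $x=(\rho,R)$ solves
\begin{equation}\label{eq:main}
\partial_t f=-\partial_R\big(a[f]f\big)+\partial_\rho\Big(\frac{\sigma^2}{2}\,d[f]\,\partial_\rho f+\gamma\,a_1[f]f\Big)\quad\text{in }\RR^2\times(0,\infty),
\end{equation}
where $\gamma,\sigma>0$, $a=a_1-a_2$ and
\begin{gather*}
a_1[f](x)=\int w_\ell(R-R')\,b(\rho-\rho')\,f(\mathrm dx'),\qquad
a_2[f](R)=\int w_\ell(R-R')\,b(R-R')\,f(\mathrm dx'),\\
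d[f](R)=\int w_\ell(R-R')\,f(\mathrm dx').
\end{gather*}
The function $b$ gives the expected score, typically $b(z)=\tanh(cz)$. The function $w_\ell(z)=w(z/\ell)$ is the rate at which players with rating difference $z$ are matched. We call $\ell$ the width of the matchmaking window. Two profiles are proposed in \cite{DTW}:
\begin{equation}\label{eq:examples}
w(z)=2^{1/(1+z^2)}-1\qquad\text{and}\qquad w(z)=\one_{|z|\le1}\ \text{ (or a smoothed version).}
\end{equation}

D\"uring, Evans and Wolfram \cite{DEW} began the rigorous study of the long-time behaviour of \eqref{eq:main}. They constructed a steady state in the all-play-all case $w\equiv1$, using Harris's theorem and Schauder's theorem. Real pairings are far from uniform: in chess data, most games are between players of similar rating \cite{TWJ}. So one would like to know whether the population can still settle down, with a bounded rating error, when the ratings decide who plays whom.

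We show that this depends on the matchmaking. For the first profile in \eqref{eq:examples} a steady state exists for all values of $\gamma,\sigma,\ell$. For the second there is none when $\ell$ is small. In that case we find the growth rate of every solution with finite variance and show that the rating error diverges. The first profile decays like $z^{-2}$, and we prove that this is exactly the critical power.

To our knowledge, neither existence nor non-existence of steady states of \eqref{eq:main} was known for any non-constant $w$. Local interactions appear already in \cite{JJ}, where the strengths are constant. There they lead to several equilibria and slow convergence, but every distribution on the diagonal $R=\rho$ is steady. In the team model of \cite{DFW} the performance varies from game to game around a fixed mean. For finitely many players of fixed strength, the Elo Markov chain is studied in \cite{Aldous,CT,OZ}, and Zanetti \cite{Zanetti} shows that ratings track slowly changing strengths. Nozawa \cite{Nozawa} combines changing strengths with assortative matching in a linear Gaussian model. There the strength distribution is stationary by assumption and the ratings are rescaled in every period, so the spreading found here cannot occur.

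The main difficulty is that for non-constant $w$ neither marginal of $f$ solves a closed equation. Also, distant groups of players hardly interact, so nothing obviously holds the population together. We therefore use test functions that are built from the solution itself. Several ingredients come from earlier work. The Lyapunov function $\phi_\beta$ and its quadratic form are those of \cite{DEW}. The two-player functional in Section~\ref{s:spread} is modelled on the Bony and interaction Morawetz functionals \cite{Bony,CKSTT}. The existence proof follows the concentration-compactness strategy of excluding vanishing \cite{Lions}. It uses powers of maximal functions as weights, as in \cite{CR}, and an argument from the testing of sortedness \cite{EKKRV}.

Section~\ref{s:model} describes the model and its moment identities. Section~\ref{s:main} contains the results and their proofs. Section~\ref{s:outlook} lists the questions that we leave open.

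\section{The kinetic Elo rating system with matchmaking}\label{s:model}

\subsection{Modelling}

For two players $x=(\rho,R)$ and $x'=(\rho',R')$ we always write
\[
u=\rho-\rho',\qquad z=R-R',\qquad \Delta\varphi=\varphi(x)-\varphi(x').
\]
They meet at rate $w_\ell(z)$, and the score $S\in[-1,1]$ of the first has mean $b(u)$. The first player is then updated to
\[
R^*=R+K\big(S-b(z)\big),\qquad \rho^*=\rho-K\gamma\,b(u)+\sqrt K\,\sigma\mathcal N,
\]
where $\mathcal N$ has mean zero and variance one. The second is updated symmetrically. Thus the weaker player gains relative to the stronger one. Equation \eqref{eq:main} is the formal mean-field limit as $K\to0$. It is the shifted equation of \cite[Section 3]{DTW}, in which the gain of strength common to both players has been removed. As in \cite{DEW}, we pose it on the whole plane and omit the self-confidence term. The following assumptions hold throughout.

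\begin{assumption}\label{a:b}
The function $b\in C^2(\RR)$ is odd, $b'>0$, and $b',b''$ are bounded. There are $\alpha,C_b>0$ such that $0<1-b(z)\le C_be^{-\alpha z}$ for $z\ge0$.
\end{assumption}

\begin{assumption}\label{a:w}
The function $w\ge0$ is even, non-increasing on $[0,\infty)$ and continuous at $0$, with $w(0)=1$.
\end{assumption}

In particular $|u|-C\le ub(u)\le|u|$ and $b(u)^2\le Cub(u)$. We fix $\delta\in(0,1]$ and $u_*>0$ such that
\[
w(\delta)\ge\tfrac12,\qquad \gamma u_*b(u_*)=2\sigma^2 .
\]

\subsection{Weak formulation and moments}

Let
\[
L_f\varphi=a[f]\,\partial_R\varphi-\gamma a_1[f]\,\partial_\rho\varphi+\frac{\sigma^2}2d[f]\,\partial_\rho^2\varphi .
\]
A \emph{solution} is a weakly continuous curve of probability measures $f_t$ with $\int\varphi\dd f_t-\int\varphi\dd f_0=\int_0^t\int L_{f_s}\varphi\dd f_s\dd s$ for all $\varphi\in C_c^\infty(\RR^2)$. A \emph{steady state} is a solution that does not depend on time. We require no moments and no regularity of it.

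If $w$ is continuous, the coefficients are bounded and jointly continuous in $(x,f)$. The Euler scheme for the associated McKean--Vlasov equation is then tight, and its limit points give a solution for every $f_0$. Our results apply to every solution, so uniqueness is not needed. For discontinuous $w$ they apply to any solution that exists.

Since the coefficients are bounded, cut-off and mollification enlarge the class of test functions. For a steady state we may take any $\varphi$ with $\nabla\varphi$ and $\partial_\rho^2\varphi$ bounded and continuous. If $f_0$ has a finite second moment, then so has $f_t$, and we may take any $\varphi\in C^2$ with bounded second derivatives. Integrals against $f_t\otimes f_t$ are differentiated by applying $L_{f_t}$ in each variable.

We write
\[
\av G=\iint w_\ell(z)\,G(x,x')\,f(\mathrm dx)f(\mathrm dx').
\]
Thus $\av1\in(0,1]$ is the mean rate at which a player plays. Exchanging $x$ and $x'$ gives
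\begin{equation}\label{eq:sym}
\int L_f\varphi\dd f=\frac12\av{b(u)\,\Delta(\partial_R\varphi-\gamma\partial_\rho\varphi)-b(z)\,\Delta\partial_R\varphi+\sigma^2\partial_\rho^2\varphi(x)}.
\end{equation}
So the means of $\rho$ and $R$ are conserved, and
\begin{subequations}\label{eq:moments}
\begin{align}
\textstyle\int L_f(\rho^2)\dd f&=\av{\sigma^2-\gamma ub(u)},\label{eq:m1}\\
\textstyle\int L_f(R^2)\dd f&=\av{zb(u)-zb(z)},\label{eq:m2}\\
\textstyle\int L_f(2\rho R+\gamma R^2)\dd f&=\av{ub(u)-ub(z)-\gamma zb(z)}.\label{eq:m3}
\end{align}
\end{subequations}
Finally, let $n_i$ be the mass of $\{i\delta\ell\le R<(i+1)\delta\ell\}$. Two players in the same cell meet at rate at least $1/2$, so
\begin{equation}\label{eq:cells}
\sum_{i\in\mathbb Z}n_i^2\le2\av1 .
\end{equation}

\section{Existence and non-existence of steady states}\label{s:main}

\subsection{Main results}

Our first theorem concerns bounded windows. Put
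\begin{equation}\label{eq:Sigma}
k=\frac{2\gamma}{1-b(\ell)},\qquad u_0=b^{-1}\Big(\frac{2b(\ell)}{1+b(\ell)}\Big),\qquad
\Sigma=k\big(b(\ell)+b(k\ell)\big)(u_0+k\ell).
\end{equation}
We have $\Sigma=O(\ell^2)$ as $\ell\to0$ and $\Sigma=O(\gamma)$ as $\gamma\to0$. So the condition $\sigma^2>\Sigma$ holds for narrow windows. It also holds for any fixed window if learning is slow or fluctuations are large. We write $N(t)=\int_0^t\av1_s\dd s$, which measures the number of games per player up to time $t$. The symbol $\asymp$ denotes two-sided bounds with constants independent of $t$.

\begin{theorem}\label{thm:window}
Suppose that $w=0$ outside $[-1,1]$ and that $\sigma^2>\Sigma$.
\begin{enumerate}[label=(\roman*)]
\item Equation \eqref{eq:main} has no steady state.
\item Every solution with $\int|x|^2\dd f_0<\infty$ satisfies, for $t\ge1$,
\[
\Var_t\rho+\Var_tR\asymp N(t)\asymp t^{2/3},\qquad
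\frac1t\int_0^t\sup_{r\in\RR}f_s(|R-r|\le1)^2\dd s\le Ct^{-1/3}.
\]
\item There are $\ell_0,c,C>0$, depending only on $b,w,\gamma,\sigma$, with the following property. If $\ell\le\ell_0$, every such solution satisfies, for all sufficiently large $t$,
\[
c\,\ell^{4/3}\le\frac{\Var_tR}{\Var_t\rho}\le C\ell^{4/3}\qquad\text{and}\qquad \Var_t(R-\rho)\asymp t^{2/3}.
\]
\end{enumerate}
\end{theorem}

The second estimate in (ii) shows that the whole population disperses, so the growth is not caused by a few escaping players. Our second theorem concerns rates for which any two players can meet.

\begin{theorem}\label{thm:tails}
Let $w$ be positive and $C^1$, with bounded derivative. Fix any $\gamma,\sigma>0$.
\begin{enumerate}[label=(\alph*)]
\item If $\liminf_{z\to\infty}z^2w(z)>0$, then \eqref{eq:main} has a steady state for every $\ell>0$.
\item If $\int|z|w(z)\dd z<\infty$ and $|w'(z)|\le\Lambda(1+|z|)w(z)$ for some $\Lambda$, then for all sufficiently small $\ell$ there is no steady state.
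\item If $|w'|\le\Lambda w$ for some $\Lambda$, then for all sufficiently large $\ell$ there is a steady state with a finite exponential moment.
\end{enumerate}
In particular, suppose that $|w'|\le\Lambda w$ and that $w(z)$ is comparable to $(1+|z|)^{-p}$ with $p\ge0$. Then steady states exist for every $\ell$ if and only if $p\le2$.
\end{theorem}

Part (a) covers the first profile in \eqref{eq:examples}. Parts (b) and (c) show a transition in $\ell$ for every $p>2$ and for $w=1/\cosh$. Part (b) also covers Gaussians. For $w\equiv1$, part (c) gives back the existence result of \cite{DEW}.

The proofs consist of the following steps.
\begin{itemize}
\item Step 1: For a bounded window we find a combination of strength and rating in which games are repulsive, except at short distances, where the noise dominates. A two-player functional then gives the exponent $1/3$.
\item Step 2: We show that the mean of $ub(u)$ over all games is of order $\ell^{2/3}$. This determines the compression of the rating scale.
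\item Step 3: For rates with tails we show that, in a steady state with small $\ell$, strength would be almost a function of rating. The noise rules this out.
\item Step 4: We add a confining drift and construct steady states by a fixed point argument. The stationary equation is homogeneous in $f$, so it is enough to keep some of the mass as the confinement is removed. For wide windows a Lyapunov function keeps all of it.
\item Step 5: For slowly decaying rates we show that ratings and strengths are mostly in the same order. Pairs in the same order attract each other strongly enough to prevent a total loss of mass.
\end{itemize}

We will twice use the function $\Theta(s)=1-e^{-s^2/2}$. It satisfies
\begin{equation}\label{eq:Theta}
0\le\Theta\le\min(1,s^2),\qquad|\Theta'|\le1,\qquad|s\Theta'|\le1,\qquad\Theta''\ge1-3\Theta .
\end{equation}

\subsection{Narrow windows}

\subsubsection{Spreading for a bounded window}\label{s:spread}

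\begin{prop}\label{p:spread}
Statements (i) and (ii) of Theorem~\ref{thm:window} hold.
\end{prop}

The proof rests on one inequality for $X=\rho+kR$, with $k$ as in \eqref{eq:Sigma}.

\begin{lem}\label{l:convex}
Under the hypotheses of Theorem~\ref{thm:window} there are $\lambda,c_1>0$ such that
\[
\int L_f\big(\psi(X)\big)\dd f\ge c_1\av{\psi''(X)}
\]
for every probability measure $f$ and every $\psi$ such that $\psi''>0$, $\log\psi''$ is $\lambda$-Lipschitz and $\psi'(X),\psi''(X)\in L^1(f)$.
\end{lem}

\begin{proof}
By \eqref{eq:sym} the left-hand side equals $\frac12\av{\sigma^2\psi''(X)-A\,\Delta\psi'}$, where $A=kb(z)-(k-\gamma)b(u)$. Suppose that $|z|\le\ell$ and $A\,\Delta\psi'>0$. Then $A$ and $\Delta X=u+kz$ have the same sign. Assume that both are positive, the other case being symmetric.

From $\Delta X>0$ we get $u>-k\ell$, and so $A\le k(b(\ell)+b(k\ell))$. From $A>0$ and $k-\gamma=k(1+b(\ell))/2$ we get $u<u_0$, and so $\Delta X\le u_0+k\ell$. Hence for all pairs with $|z|\le\ell$,
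\[
A\,\Delta\psi'\le\Sigma\,e^{\lambda(u_0+k\ell)}\psi''(X).
\]
We choose $\lambda$ so small that $2c_1:=\sigma^2-\Sigma e^{\lambda(u_0+k\ell)}$ is positive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:spread}]
Let $\Phi$ be the even function with $\Phi(0)=0$ and $\Phi''(y)=e^{-\lambda|y|}$. Its first two derivatives are bounded. A steady state would therefore satisfy $0\ge c_1\av{\Phi''(X)}>0$. This proves (i).

For (ii) we translate so that both means vanish, and we write $E_t$ for integration against $f_t$. Let $J(t)=\int_0^t\av{ub(u)}_s\dd s$. Identities \eqref{eq:m1}, \eqref{eq:m2} and Lemma~\ref{l:convex} with $\psi(y)=y^2$ give
\begin{equation}\label{eq:three}
E_t\rho^2+\gamma J=E_0\rho^2+\sigma^2N,\qquad E_tR^2\le E_0R^2+\ell N,\qquad E_tX^2\ge2c_1N.
\end{equation}
By \eqref{eq:cells} we also have $\sup_rf_t(|R-r|\le1)^2\le C\av1_t$. So it suffices to prove $N\asymp t^{2/3}$.

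\emph{Lower bound.} By Chebyshev's inequality, half of the mass lies in at most $C(1+E_tR^2)^{1/2}$ cells. The Cauchy--Schwarz inequality, \eqref{eq:cells} and \eqref{eq:three} give $N'\ge c(1+N)^{-1/2}$. Hence $N\ge ct^{2/3}$ for $t\ge1$.

\emph{Upper bound.} Define
\[
\psi_t(y)=\int\Phi(y-X')f_t(\mathrm dx'),\qquad \mathcal M(t)=\int\psi_t(X)\dd f_t,\qquad
d_*(x)=\int w_\ell(z)\one_{|u|\le u_*}f_t(\mathrm dx').
\]
Then $\log\psi_t''$ is $\lambda$-Lipschitz. Moreover $d_*\le d[f_t]$ and $d_*(x)\le e^{\lambda(u_*+k\ell)}\psi_t''(X)$. By Lemma~\ref{l:convex} and Jensen's inequality,
\[
\mathcal M'(t)\ge2c_1\int d[f_t]\,\psi_t''(X)\dd f_t\ge c\int d_*^2\dd f_t\ge c\av{\one_{|u|\le u_*}}_t^2 .
\]
The first identity in \eqref{eq:three} and the choice of $u_*$ give
\[
\int_0^t\av{\one_{|u|\le u_*}}_s\dd s\ge N-\frac{J}{u_*b(u_*)}\ge\frac N2-C .
\]
Since $0\le\Phi(y)\le|y|/\lambda$, we have $0\le\mathcal M\le C(1+N)^{1/2}$. The Cauchy--Schwarz inequality in time now yields
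\[
(N/2-C)_+^2\le Ct\,\mathcal M(t)\le Ct(1+N)^{1/2}.
\]
Hence $N\le Ct^{2/3}$ for $t\ge1$.
\end{proof}

\subsubsection{Compression of the rating scale}

\begin{prop}\label{p:compress}
Statement (iii) of Theorem~\ref{thm:window} holds.
\end{prop}

We keep the notation of the last proof. Now $\ell\le1$ is small, and the constants $c,C$ depend only on $b,w,\gamma,\sigma$. We first show that the noise keeps the strengths of opponents apart.

\begin{lem}\label{l:noise}
If $\ell$ is small enough, then $\liminf_{t\to\infty}J(t)/N(t)\ge c\,\ell^{2/3}$.
\end{lem}

\begin{proof}
Take a smooth partition of unity $(\theta_i(R))_{i\in\mathbb Z}$ consisting of translates by $\delta\ell/2$. We choose it so that each support has length at most $\delta\ell$ and $\sum_i|\theta_i'|\le C/\ell$. Let $\vartheta(u)=\Theta(\ell^{-1/3}u)$. For $\tau>0$ define
\[
m_i=\int\theta_i\dd f_t,\qquad p_i=\iint\theta_i(R)\theta_i(R')\vartheta(u)\dd f_t\dd f_t,\qquad
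\Psi=\sum_i\frac{p_i}{m_i+\tau}.
\]
As $p_i\le m_i^2$, we have $0\le\Psi\le1$. Differentiating and using \eqref{eq:Theta}, we obtain
\[
\Psi'\ge\frac{\sigma^2}{\ell^{2/3}}\sum_i\frac1{m_i+\tau}\iint d(R)\,\theta_i(R)\theta_i(R')\big(1-3\vartheta(u)\big)\dd f_t\dd f_t
-\frac C\ell\int|a|\dd f_t-\frac{2\gamma}{\ell^{1/3}}\int|a_1|\dd f_t .
\]
Since $|b(z)|\le C\ell$ on the support of $w_\ell$, the last two terms are bounded in absolute value by
\[
C\ell^{-1}\av1^{1/2}\av{ub(u)}^{1/2}+C\av1 .
\]

We next bound the part of the first term that contains $\vartheta$. On the support of $\theta_i$ we have $d\le\hat m_i:=\sum_{|j-i|\le C}m_j$. The inequality $\sum_i\theta_i(R)\theta_i(R')\le2w_\ell(z)$ gives $\sum_im_i^2\le2\av1$ and $\sum_ip_i\le2\av\vartheta$. Also $p_i/(m_i+\tau)\le\sqrt{p_i}$ and $\vartheta(u)\le C\ell^{-2/3}ub(u)$. Therefore
\[
\sum_i\frac{\hat m_i\,p_i}{m_i+\tau}\le C\ell^{-1/3}\av1^{1/2}\av{ub(u)}^{1/2}.
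\]
The remaining sum $\sum_i\frac{m_i}{m_i+\tau}\int\theta_i\,d\dd f_t$ increases to $\av1$ as $\tau\downarrow0$. We integrate in time and let $\tau\downarrow0$ to get
\[
1\ge\sigma^2\ell^{-2/3}N-C\ell^{-1}\sqrt{NJ}-CN .
\]
Since $N\to\infty$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:compress}]
Let $j=J/N$ and $r=E_tR^2/N$, and let $o(1)$ refer to $t\to\infty$. By \eqref{eq:three} and \eqref{eq:m2},
\begin{equation}\label{eq:rj}
E_t\rho^2/N=\sigma^2-\gamma j+o(1),\qquad r\le\ell+o(1),\qquad r\le C\ell\sqrt j+o(1).
\end{equation}
If $\ell$ is small, either $b(|u|)\ge2b(\ell)$ or $|u|\le C\ell$. In both cases, for $|z|\le\ell$,
\[
ub(u)-ub(z)-\gamma zb(z)\ge\tfrac12ub(u)-C\ell^2 .
\]
We integrate \eqref{eq:m3} and use $E_t(\rho R)\le(E_t\rho^2E_tR^2)^{1/2}$. This gives
\begin{equation}\label{eq:jr}
j\le C(\sqrt r+\ell^2)+o(1).
\end{equation}
So the finite number $\bar j=\limsup j$ satisfies $\bar j\le C(\ell^{1/2}\bar j^{1/4}+\ell^2)$. Hence $\bar j\le C\ell^{2/3}$ and $\limsup r\le C\ell^{4/3}$. Lemma~\ref{l:noise} and \eqref{eq:jr} give $\liminf r\ge c\,\ell^{4/3}$.

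By \eqref{eq:rj}, $E_t\rho^2/N$ eventually lies in $[\sigma^2/2,2\sigma^2]$. This proves the bounds on the ratio of the variances. If $\ell_0$ is small, that ratio is eventually below $1/4$. Then $\Var_t(R-\rho)\asymp\Var_t\rho\asymp t^{2/3}$.
\end{proof}

\subsubsection{Non-existence for rates with tails}

From now on $w$ is positive and $C^1$, with bounded derivative.

\begin{prop}\label{p:none}
Statement (b) of Theorem~\ref{thm:tails} holds.
\end{prop}

Let $f$ be a steady state with $\ell\le1$. Test with the functions of $\rho$ whose second derivative is $e^{-|\rho|/M}$, and let $M\to\infty$. Monotone convergence in \eqref{eq:sym} gives
\begin{equation}\label{eq:virial}
\gamma\av{ub(u)}=\sigma^2\av1 .
\end{equation}
Define the probability measure $g=d[f]\,f/\av1$ and the mean rating change per game $v=a[f]/d[f]$. Then $|v|\le2$, $0\le\partial_\rho v\le\|b'\|_\infty$ and $|\partial_\rho^2v|\le\|b''\|_\infty$.

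\begin{lem}\label{l:velocity}
There are a constant $C$ and a function $\omega>0$, both independent of $f$, such that $\omega(\ell)\to0$ as $\ell\to0$ and
\[
\int v^2\dd g\le\ell\,\omega(\ell),\qquad\int|\partial_Rv|\dd g\le C/\ell .
\]
\end{lem}

\begin{proof}
Conditional expectations are taken under $f$. Testing with functions of $R$ gives $E[a\,|\,R]=0$. By \eqref{eq:virial} we have $\av{|u|}<\infty$. As $w>0$, this implies that $\rho$ is integrable on every strip $|R|\le M$. So we may test with $\rho\chi(R)$ for $\chi\in C_c^\infty$. With $P(R)=\Cov(\rho,a\,|\,R)$, we get
\[
\int\chi'P\dd f=\gamma\int\chi\,a_1\dd f=\gamma\int\chi\,a_2\dd f=\frac\gamma2\av{b(z)\Delta\chi}.
\]
For fixed $x'$ we have $|\Cov(\rho,b(u)\,|\,R)|\le2E[|u|\,|\,R]$. Hence $\int|P|\dd f\le2\av{|u|}<\infty$. We take $\chi=M\chi_0(\cdot/M)$ with $\chi_0'(0)=\|\chi_0'\|_\infty=1$ and let $M\to\infty$. This gives $\int P\dd f\le\frac\gamma2\av{zb(z)}$.

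Since $v$ is non-decreasing and Lipschitz in $\rho$, we have
\[
E[v^2\,|\,R]=\Var(v\,|\,R)\le\|b'\|_\infty\Cov(\rho,v\,|\,R)=\|b'\|_\infty P/d .
\]
This proves the first of the following two bounds. The second follows by differentiating $v$.
\begin{equation}\label{eq:twobounds}
\int v^2\dd g\le C\,\frac{\av{zb(z)}}{\av1},\qquad
\int|\partial_Rv|\dd g\le\|b'\|_\infty+\frac4{\av1}\iint|w_\ell'(z)|\dd f\dd f .
\end{equation}
By \eqref{eq:cells}, $\sum_in_in_{i+m}\le2\av1$ for all $m$. So for every $G\ge0$,
\[
\iint G(z/\ell)\dd f\dd f\le2\av1\sum_{m\in\mathbb Z}\ \sup_{|s-m\delta|\le\delta}G(s).
\]
The sum is finite for $G(s)=(1+|s|)w(s)$, because $w$ is monotone on each half-line and $\int|s|w<\infty$. It is therefore finite for $G=|w'|$. For $G(s)=w(s)\,s\,b(\ell s)$ it tends to zero with $\ell$, by dominated convergence. We insert these two choices into \eqref{eq:twobounds}.
\end{proof}

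\begin{proof}[Proof of Proposition~\ref{p:none}]
Let $\varphi=\tau^2\Theta(v/\tau)$ with $\tau>0$. This is a bounded $C^1$ function, its first two $\rho$-derivatives are bounded and continuous, and $a\,\partial_R\varphi\in L^1(f)$ by Lemma~\ref{l:velocity}. A cut-off therefore shows that $\int L_f\varphi\dd f=0$. This reads
\[
\frac{\sigma^2}2\int\Theta''(v/\tau)(\partial_\rho v)^2\dd g
=-\int\tau\,\Theta'(v/\tau)\Big(v\,\partial_Rv-\gamma\frac{a_1}d\,\partial_\rho v+\frac{\sigma^2}2\partial_\rho^2v\Big)\dd g .
\]
By \eqref{eq:Theta} and Lemma~\ref{l:velocity},
\[
\int(\partial_\rho v)^2\dd g\le C\Big(\frac{\ell\,\omega(\ell)}{\tau^2}+\frac{\tau^2}\ell+\tau\Big).
\]
With $\tau^2=\ell\sqrt{\omega(\ell)}$ the right-hand side tends to zero as $\ell\to0$. On the other hand, \eqref{eq:virial} gives $\av{\one_{|u|\le u_*}}\ge\av1/2$. Hence
\[
\int\partial_\rho v\dd g=\frac{\av{b'(u)}}{\av1}\ge\frac12\min_{|u|\le u_*}b'(u)>0 .
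\]
These two estimates are incompatible for small $\ell$.
\end{proof}

\subsection{Fixed point argument}

We use the quadratic form and the weight of \cite{DEW},
\[
Q(x)=4\rho^2/\gamma+2\rho R+\gamma R^2,\qquad\phi_\beta=\exp\big(\beta\sqrt{1+Q}\big).
\]

\subsubsection{A confined problem}

For $\epsilon>0$, an \emph{$\epsilon$-steady state} is a probability measure $f$ with a finite Gaussian moment such that
\begin{equation}\label{eq:confined}
\int\big(L_f\varphi-\epsilon\,x\cdot\nabla\varphi\big)\dd f=0
\end{equation}
for all $\varphi\in C_c^\infty$. The identity then holds for all $\varphi\in C^2$ whose derivatives up to order two grow at most exponentially. It is useful to let $\epsilon$ depend on $f$.

\begin{lem}\label{l:fixed}
Let $\epsilon\in(0,1]$ and $\beta>0$. Let $e(\mu)\in[\epsilon,1]$ be a continuous function of $\int\phi_\beta\dd\mu$. Then there is an $f$ which is an $e(f)$-steady state.
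\end{lem}

\begin{proof}
Let $W=\exp(\epsilon|x|^2/(2\sigma^2))$. For all probability measures $\mu$ and all $e\in[\epsilon,1]$,
\[
L_\mu W-e\,x\cdot\nabla W\le\Big(C(1+|x|)-\frac{\epsilon^2|x|^2}{2\sigma^2}\Big)W\le C_0-W .
\]
The set $\mathcal K$ of probability measures with $\int W\dd\mu\le C_0$ is non-empty, convex and weakly compact, and $e$ is continuous on it. For $\mu\in\mathcal K$ let $G(\mu)$ be the set of those $f\in\mathcal K$ with $\int(L_\mu\varphi-e(\mu)\,x\cdot\nabla\varphi)\dd f=0$ for all $\varphi\in C_c^\infty$. It is convex.

This linear operator belongs to a stochastic differential equation with locally Lipschitz coefficients of linear growth. By the bound on $W$, the time averages of the law of a solution are tight, and their limit points lie in $G(\mu)$. So $G(\mu)$ is non-empty. The graph of $G$ is closed, because $L_{\mu_j}\varphi\to L_\mu\varphi$ uniformly when $\mu_j\to\mu$.

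A set-valued map of a non-empty compact convex subset of a locally convex Hausdorff space into itself has a fixed point if its graph is closed and its values are non-empty and convex \cite{Glicksberg}. This gives $f\in G(f)$.
\end{proof}

Testing \eqref{eq:confined} with linear functions shows that an $\epsilon$-steady state has mean zero. Hence for convex test functions
\begin{equation}\label{eq:convex}
\int L_f\varphi\dd f=\epsilon\int x\cdot\big(\nabla\varphi(x)-\nabla\varphi(0)\big)\dd f\ge0 .
\end{equation}
By \eqref{eq:moments}, $\int L_fQ\dd f=\av{4\sigma^2/\gamma-3ub(u)-ub(z)-\gamma zb(z)}$. So testing with $Q$ gives
\begin{equation}\label{eq:apriori}
\av{2|u|+\gamma|z|}+2\epsilon\int Q\dd f\le C_*,
\end{equation}
where $C_*$ depends only on $b,\gamma,\sigma$.

\begin{lem}\label{l:limit}
Let $f_\epsilon$ be $\epsilon$-steady states along a sequence $\epsilon\to0$. If $\sup_rf_\epsilon(|R-r|\le1)$ is bounded away from zero, then \eqref{eq:main} has a steady state.
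\end{lem}

\begin{proof}
The pairs with $|z|\le2$ have $f_\epsilon\otimes f_\epsilon$-mass at least $2c>0$. By \eqref{eq:apriori} and $w_\ell(2)>0$, there is $M$ such that the pairs with $|x-x'|\le M$ have mass at least $c$. So there are points $x_\epsilon$ with $f_\epsilon(|x-x_\epsilon|\le M)\ge c$. By \eqref{eq:apriori} again, $\epsilon x_\epsilon\to0$.

Translate $f_\epsilon$ by $-x_\epsilon$ and take a vague limit $f\ne0$. Fix $\varphi\in C_c^\infty$. In the translated identity \eqref{eq:confined} the confining term tends to zero. In the other term, pairs with $|x-x'|>M'$ contribute at most $C/M'$, by \eqref{eq:apriori}. The same holds for $f$ by lower semicontinuity. After a continuous cut-off in $|x-x'|$, the integrand is continuous with compact support in $\RR^4$, so we can pass to the limit. Hence $\int L_f\varphi\dd f=0$. This identity is homogeneous in $f$, so $f/f(\RR^2)$ is a steady state.
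\end{proof}

\subsubsection{Wide windows}

\begin{prop}\label{p:wide}
Statement (c) of Theorem~\ref{thm:tails} holds.
\end{prop}

\begin{lem}\label{l:improve}
Let $|w'|\le\Lambda w$. There are $\beta,M_0>0$ with the following property. For every $M$ there is $\ell_1$ such that, for $\ell\ge\ell_1$ and any $\epsilon>0$, every $\epsilon$-steady state with $\int\phi_\beta\dd f\le M+1$ satisfies $\int\phi_\beta\dd f\le M_0$.
\end{lem}

\begin{proof}
In this proof $c,C,C_1$ depend only on $b,\gamma,\sigma$, and $\ell$ is large in terms of $M,\beta,\Lambda,\gamma$. Since $1-w_\ell(z)\le\Lambda|z|/\ell$, the zero mean and \eqref{eq:apriori} give
\[
\int|x|\dd f\le\iint|x-x'|\dd f\dd f\le\av{|x-x'|}+1\le C_1 .
\]
The opponents of a player with rating $R$ have law $w_\ell(R-R')f(\mathrm dx')/d(R)$. We have
\[
e^{-\Lambda|R'|/\ell}\le\frac{w_\ell(R-R')}{w_\ell(R)}\le e^{\Lambda|R'|/\ell}.
\]
So for large $\ell$ and all $R$, this law has first absolute moment at most $C_1+1$, and
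\begin{equation}\label{eq:dlower}
d(R)\ge\tfrac12e^{-\Lambda|R|/\ell}\ge\frac1{2\phi_\beta(x)} .
\end{equation}
As $\rho\,b(\rho-\rho')\ge|\rho|-2|\rho'|-C$, it follows that $\rho a_1/d\ge|\rho|-C$. In the same way $Ra_2/d\ge|R|-C$. For $\beta\le1$ we obtain
\[
\frac{L_f\phi_{2\beta}}{d\,\phi_{2\beta}}
\le2\beta\,\frac{-3\rho a_1-\rho a_2-\gamma Ra_2}{d\sqrt{1+Q}}+C\beta^2+\frac C{\sqrt{1+Q}}
\le-c\beta+C\beta^2+\frac C{\sqrt{1+Q}} .
\]
We fix $\beta$ small. Then $L_f\phi_{2\beta}\le d\,(C-c\,\phi_{2\beta})$. Since $x\cdot\nabla\phi_{2\beta}\ge0$, equation \eqref{eq:confined} gives $\int d\,\phi_{2\beta}\dd f\le C$. By \eqref{eq:dlower}, $\int\phi_\beta\dd f\le2C=:M_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:wide}]
There is $M_1$, independent of $\ell$ and $f$, with $L_f\phi_\beta-x\cdot\nabla\phi_\beta\le M_1-\phi_\beta$. So every $1$-steady state has $\int\phi_\beta\dd f\le M_1$. Let $M=\max(M_0,M_1)$ and $\ell\ge\ell_1$. We apply Lemma~\ref{l:fixed} with
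\[
e(\mu)=\min\Big\{1,\ \epsilon+\Big(\int\phi_\beta\dd\mu-M\Big)_+\Big\}.
\]
The resulting $f$ has $\int\phi_\beta\dd f\le M+1$, since otherwise it would be a $1$-steady state. Lemma~\ref{l:improve} then gives $\int\phi_\beta\dd f\le M$, so $e(f)=\epsilon$. These measures are tight as $\epsilon\to0$. Any weak limit is a steady state with $\int\phi_\beta\dd f\le M$.
\end{proof}

\subsubsection{Slowly decaying rates}

Here $\ell$ is fixed and we write $w$ for $w_\ell$. The hypothesis of Theorem~\ref{thm:tails}(a) becomes
\begin{equation}\label{eq:wlower}
w(z)\ge c\,z^{-2}\qquad\text{for }|z|\ge1 .
\end{equation}

\begin{prop}\label{p:nonvanish}
Assume \eqref{eq:wlower}. There is no sequence of $\epsilon$-steady states $f=f_\epsilon$ with
\begin{equation}\label{eq:vanish}
\sup_rf(|R-r|\le1)\to0 .
\end{equation}
\end{prop}

We suppose that such a sequence exists. All limits are taken along it or along subsequences, and we omit the index. Until the final proof, $c$ and $C$ depend only on $b,w,\gamma,\sigma$. We write $B(r,s)=[r-s,r+s]$.

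We first show that few pairs of players are rated in the wrong order. Let
\[
\tilde n(r)=\frac\alpha2\int e^{-\alpha|r-R|}\dd f,\qquad
\chi(R)=\int_0^R\frac{\mathrm dr}{\tilde n(r)},\qquad
\rk=\int_{-\infty}^R\tilde n(r)\dd r .
\]
Then $\tilde n$ is a probability density, and $\|\tilde n\|_\infty\to0$ by \eqref{eq:vanish}. The variable $\rk$ is a smoothed rank of the rating. Let $\pk\in[0,1]$ be the rank of $\rho$ under $f$, with ties broken at random, so that $\pk$ is uniformly distributed. For any two players,
\begin{equation}\label{eq:ranks}
\Delta\rk\,\Delta\pk>0\ \Rightarrow\ uz\ge0,\qquad
\Delta\rk\,\Delta\pk<0\ \Rightarrow\ uz\le0,\qquad
|z|\ge|\Delta\rk|/\|\tilde n\|_\infty .
\end{equation}
We pass to a subsequence along which the law of $(\rk,\pk)$ converges to a measure $\pi$ on $[0,1]^2$.

\begin{lem}\label{l:order}
We have
\begin{equation}\label{eq:inversions}
\av{\one_{uz\le0}\,|\Delta\chi|}\le C .
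\end{equation}
Moreover, $\pi$ is carried by countably many Borel sets $E_i$ such that $\Delta\rk\,\Delta\pk>0$ for $\pi\otimes\pi$-almost every pair in $E_i\times E_i$. In particular $c_0:=\pi\otimes\pi(\Delta\rk\,\Delta\pk>0)$ is positive.
\end{lem}

\begin{proof}
A primitive of $\chi$ is convex, and its derivatives grow at most exponentially. So \eqref{eq:convex} and \eqref{eq:sym} give
\[
0\le\av{(b(u)-b(z))\Delta\chi}\le\av{\big(1-b(|z|)-\one_{uz\le0}\big)|\Delta\chi|}.
\]
If $r$ lies between $R$ and $R'$, then $1-b(|z|)\le C_be^{-\alpha|r-R|}e^{-\alpha|r-R'|}$. Therefore
\[
\av{(1-b(|z|))\,|\Delta\chi|}\le C\int\tilde n^2\chi'\dd r=C .
\]
This proves \eqref{eq:inversions}.

Adding an independent Laplace variable to $R$ makes $\rk$ exactly uniform. It changes $\rk$ by at most $\|\tilde n\|_\infty$ times the size of that variable. So both marginals of $\pi$ are uniform.

By the Cauchy--Schwarz inequality, $|\Delta\chi|\,|\Delta\rk|\ge z^2$. Hence \eqref{eq:wlower}, \eqref{eq:ranks}, \eqref{eq:inversions} and the portmanteau theorem give
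\[
\iint\frac{\one_{\Delta\rk\,\Delta\pk<0}}{|\Delta\rk|}\dd\pi\dd\pi\le C .
\]
Call two points \emph{inverted} if $\Delta\rk\,\Delta\pk<0$. For $\pi$-almost every point, the points that are inverted with it and have $|\Delta\rk|\le t$ have mass $o(t)$ as $t\to0$. Let $F_j$ be the set of points for which this mass is at most $t/3$ for all $t\le1/j$. The sets $F_j$ together carry $\pi$.

Suppose that two points of $F_j$ with $|\Delta\rk|=t\le1/j$ are inverted. Every point whose first coordinate lies strictly between theirs is inverted with at least one of them. This gives $t\le2t/3$, which is impossible. We cut each $F_j$ into vertical strips of width $1/j$ to obtain the sets $E_i$. Ties have measure zero because the marginals are uniform.
\end{proof}

Next we construct a weight which is large where a given distribution is thin, but which varies regularly. Let $q$ be a probability measure on $\RR$ and let $s_0\ge2$. Put
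\[
\tilde q(r)=\frac{q(B(r,2s_0))}{s_0},\qquad
\mathcal S=\sup_{r\in\RR,\ s\ge s_0}\frac1s\Big(\int_{B(r,s)}\sqrt{\tilde q}\Big)^2 .
\]
Since $\int\tilde q=4$, we have $0<\mathcal S\le8$. The number $\mathcal S$ is small unless a fixed part of $q$ is spread fairly evenly over some interval. For $s\ge s_0$ define
\[
D(r,s)=\sup_{s'\ge s}\bigg[\frac{q(B(r,s'))}{s'}+\frac1{\mathcal S}\Big(\frac1{s'}\int_{B(r,s')}\sqrt{\tilde q}\Big)^2\bigg],\qquad h(r)=\frac1{D(r,s_0)} .
\]

\begin{lem}\label{l:weight}
The function $h$ is continuous and grows at most quadratically. For $r\in\RR$, $s\ge s_0$ and $\tau\in(0,1]$:
\begin{enumerate}[label=(\arabic*)]
\item $D(r,s)$ is non-increasing in $s$, $D(r,s)\le2/s$, and $h(r)\,q(B(r,s_0))\le s_0\mathcal S$;
\item $h\le4/D(r,s)$ on $B(r,s)$;
\item $h\ge c\tau^2/D(r,s)$ on $B(r,s)$ outside a set of length at most $\tau s$, where $c$ is an absolute constant.
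\end{enumerate}
\end{lem}

\begin{proof}
The first two claims in (1) follow from the definitions. On $B(r,s_0)$ we have $\tilde q\ge q(B(r,s_0))/s_0$, which gives the third. Enlarging the intervals in the supremum shows that
\[
D(r',s)\ge\big(1+|r-r'|/s\big)^{-2}D(r,s).
\]
This gives continuity, the growth bound and (2). It also gives $D(r',s)\le4D(r,s)$ for $r'\in B(r,s)$.

For (3) it remains to treat the radii $s'<s$. For these, $B(r',s')\subset B(r,2s)$. The restrictions of $q$ and $\sqrt{\tilde q}$ to $B(r,2s)$ have mass at most $2sD(r,s)$ and $2s\sqrt{\mathcal SD(r,s)}$. We apply the weak $(1,1)$ inequality for the Hardy--Littlewood maximal function to both. Outside a set of length $\tau s$, their maximal functions are at most $CD(r,s)/\tau$ and $C\sqrt{\mathcal SD(r,s)}/\tau$.
\end{proof}

We apply this to a combination of strength and rating in which distant players repel each other at most weakly. For $\eta\in(0,1/2]$ let
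\[
\kappa=\frac\gamma2(1-\eta),\qquad Y=R+\rho/\kappa,\qquad y=\Delta Y=z+u/\kappa ,
\]
and let $q$ be the law of $Y$. Let $\psi''=h$, and put $H(s)=s/D(Y,s)$, which also depends on $x$. We abbreviate $H=H(|y|)$. By Lemma~\ref{l:weight}, for $|y|\ge s_0$,
\begin{equation}\label{eq:H}
cH\le|\Delta\psi'(Y)|\le4H,\qquad h(Y)\le H/s_0,\qquad H\ge y^2/2 .
\end{equation}
We call a pair with $|y|\ge s_0$ \emph{ordered} if $uz\ge0$, \emph{steep} if $|y|>2|z|$, and \emph{bad} if it is neither.

\begin{lem}\label{l:bad}
For every $M\ge1$,
\[
\av{\one_{\rm bad}H}\le CM+\frac CM\av{\one_{\rm steep}H},
\]
where $C$ does not depend on $\eta$ or $s_0$.
\end{lem}

\begin{proof}
Fix $x$. A bad partner $x'$ has $uz<0$ and $s_0\le|y|\le2|z|$. We group the bad partners into blocks $s/2\le|z|<s$, where $s\in\{s_0,2s_0,4s_0,\dots\}$. In such a block $|y|\le2s$, and so $H\le H(2s)$. Put $\mu_s=sD(Y,2s)$. Then
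\begin{equation}\label{eq:mu}
H(2s)=\frac{2s^2}{\mu_s},\qquad q(B(Y,s'))\le\frac{s'}s\,\mu_s\quad\text{for }s'\ge2s .
\end{equation}
In particular the block has mass at most $2\mu_s$.

Let $\theta_s(z)=1$ for $|z|\le s/2$ and $\theta_s(z)=z^{-2}$ otherwise. The definition of $\tilde n$ gives the first inequality below. The second follows from the monotonicity of $w$ and \eqref{eq:wlower}.
\begin{equation}\label{eq:theta}
\int_{B(R,s/4)}\tilde n\le C\int\theta_s(z)f(\mathrm dx'),\qquad w(s/2)\,\theta_s(z)\le Cw(z).
\end{equation}
Let $\nu_s$ be the contribution to $\int\theta_s(z)f(\mathrm dx')$ of the partners with $|y|>2\max(s,|z|)$. These are steep. Any other partner has either $|y|\le2s$ and $\theta_s\le1$, or $|y|>2s$ and $\theta_s\le4/y^2$. By \eqref{eq:mu} and a dyadic sum, those partners contribute at most $C\mu_s$.

For a partner in the block, the interval between $R$ and $R'$ contains half of $B(R,s/4)$. By the Cauchy--Schwarz inequality,
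\[
|\Delta\chi|\ge\frac{(s/4)^2}{\int_{B(R,s/4)}\tilde n}\ge\frac{c\,s^2}{\mu_s+\nu_s}.
\]

If $\nu_s\le M\mu_s$, this shows that $H\le CM|\Delta\chi|$ on the block. By \eqref{eq:inversions}, all blocks of this kind together contribute at most $CM$ after integration in $x$.

If $\nu_s>M\mu_s$, then by \eqref{eq:theta} the integral of $w(z)H$ over the block is at most
\[
2\mu_s\,w(s/2)H(2s)\le\frac2M\,\nu_s\,w(s/2)H(2s)\le\frac CM\int\one_{\rm steep}\one_{|y|>2s}\,w(z)H(2s)\,f(\mathrm dx').
\]
As $H(s)/s$ is non-decreasing, the sum of $H(2s)$ over the dyadic $s$ with $2s<|y|$ is at most $2H(|y|)$. We sum over $s$ and integrate in $x$.
\end{proof}

\begin{lem}\label{l:attract}
For every $\eta\in(0,1/2]$ we can choose $s_0=s_0(\eta)$, independently of $f$, so that
\[
\mathcal G:=\av{\one_{\rm ordered}H}\le C\eta+Cs_0^2\,\mathcal S .
\]
\end{lem}

\begin{proof}
Let $A=(\gamma-\kappa)b(u)+\kappa b(z)$. We apply \eqref{eq:convex} and \eqref{eq:sym} to $\psi(Y)$ and get
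\begin{equation}\label{eq:Yineq}
\av{\kappa A\,\Delta\psi'-\sigma^2h(Y)}\le0 .
\end{equation}
All averages in this proof are finite, because $f$ has all moments. Note that $\gamma/4\le\kappa\le\gamma/2$ and $\gamma-2\kappa=\gamma\eta$. If $s_0$ is large in terms of $\eta$, the following bounds hold.
\begin{itemize}
\item For an ordered pair, $|z|+|u|/\kappa=|y|\ge2$. Hence $A\sgn y\ge c$.
\item For a steep pair, $u$ has the sign of $y$ and $|u|\ge\kappa s_0/2$. Hence $A\sgn y\ge(\gamma-\kappa)b(\kappa s_0/2)-\kappa\ge\gamma\eta/2$.
\item For a bad pair, $u$ and $z$ have opposite signs. If $u$ has the sign of $y$, then $|u|\ge\kappa s_0$ and $A\sgn y\ge0$ as above. Otherwise $|z|\ge s_0$ and $A\sgn y\ge\kappa b(s_0)-(\gamma-\kappa)\ge-2\gamma\eta$.
\end{itemize}
We also require $\eta s_0$ to be large. By \eqref{eq:H}, the integrand in \eqref{eq:Yineq} is then at least
\[
\big(c\,\one_{\rm ordered}+c\,\eta\,\one_{\rm steep}-C\eta\,\one_{\rm bad}\big)H\qquad\text{for }|y|\ge s_0 .
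\]
For $|y|<s_0$ it is at least $-Cs_0h(Y)$, by Lemma~\ref{l:weight}(2). By Lemma~\ref{l:weight}(1), $\av{\one_{|y|<s_0}h(Y)}\le s_0\mathcal S$. Therefore
\[
c\,\mathcal G+c\,\eta\av{\one_{\rm steep}H}\le C\eta\av{\one_{\rm bad}H}+Cs_0^2\,\mathcal S .
\]
We apply Lemma~\ref{l:bad} with $M$ so large that the steep term is absorbed. This $M$ does not depend on $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:nonvanish}]
\emph{The number $\mathcal S$ is bounded below.} An ordered pair has $|z|\le|y|$, so
\begin{equation}\label{eq:wy}
w(z)\ge w(y)\ge c\,y^{-2}.
\end{equation}
By \eqref{eq:H}, $\mathcal G\ge c\,(f\otimes f)(\text{ordered})$. So \eqref{eq:ranks} and Lemma~\ref{l:order} give $\liminf\mathcal G\ge c\,c_0$ for every fixed $\eta$. Neither $c$ nor $c_0$ depends on $\eta$. We fix $\eta$ so small that the term $C\eta$ in Lemma~\ref{l:attract} is at most $c\,c_0/2$. Then
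\[
\liminf\mathcal S>0\qquad\text{and}\qquad\sup\mathcal G<\infty .
\]
From now on constants may depend on $\eta$ and on the sequence. We will show that $\mathcal G\to\infty$.

\emph{Rescaling.} Choose $r_*\in\RR$ and $s_*\ge s_0$, depending on $f$, with $\int_{B(r_*,s_*)}\sqrt{\tilde q}\ge c\sqrt{s_*}$. Let $\xi=(Y-r_*)/s_*$. Along a subsequence, the law of $(\rk,\pk,\xi)$ converges to a measure $\Pi$ on $[0,1]^2\times[-\infty,\infty]$.

By the Cauchy--Schwarz inequality, $q(B(r_*,3s_*))\ge c$. So $\Pi(E_i\times[-3,3])>0$ for some $i$. Hence, for some $t>0$, the open set
\[
\{\Delta\rk\,\Delta\pk>0,\ |\Delta\rk|>t,\ |\xi|<4,\ |\xi'|<4\}
\]
has positive $\Pi\otimes\Pi$-measure. Such pairs therefore exist far along the sequence. By \eqref{eq:ranks} they satisfy $t/\|\tilde n\|_\infty\le|z|\le|y|\le8s_*$. It follows that $s_*\to\infty$.

\emph{The limit has an absolutely continuous part.} Let $\bar q$ be the law of $\xi$ under $\Pi$. Since $s_*\to\infty$, the probability densities $\hat q(\zeta)=\frac{s_*}4\tilde q(r_*+s_*\zeta)$ converge weakly to $\bar q$. They satisfy $\int_{-1}^1\sqrt{\hat q}\ge c$. Suppose that $\bar q$ is singular on $[-1,1]$. Then there are open sets $O$ of arbitrarily small length with $\bar q([-1,1]\setminus O)=0$, and
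\[
c\le\int_{-1}^1\sqrt{\hat q}\le|O|^{1/2}+\Big(2\int_{[-1,1]\setminus O}\hat q\Big)^{1/2}\longrightarrow|O|^{1/2}.
\]
This is impossible. So for some $i$ the measure $\bar q_i=\Pi(E_i\times\cdot)$ has a positive and finite derivative on a set $Z\subset[-1,1]$ of positive length.

\emph{The attraction diverges.} Let $\zeta\in Z$. For small $t$, each of the intervals $(\zeta+t,\zeta+2t]$ and $[\zeta-2t,\zeta-t)$ has $\bar q_i$-mass at least $c(\zeta)t$. Summing over dyadic $t$ gives
\[
\iint_{\xi'<\zeta<\xi}\frac{\bar q_i(\mathrm d\xi)\,\bar q_i(\mathrm d\xi')}{(\xi-\xi')^2}=\infty .
\]
Almost every pair from $E_i$ has $\Delta\rk\,\Delta\pk>0$. We apply the portmanteau theorem on the open sets $\{\Delta\rk\,\Delta\pk>0,\ \xi'+t<\zeta<\xi-t\}$, whose pairs are ordered as soon as $2ts_*\ge s_0$. Letting $t\to0$ afterwards, we find that
\[
\mathcal A(\zeta):=\iint\frac{\one_{\rm ordered}\,\one_{\xi'<\zeta<\xi}}{(\xi-\xi')^2}\dd f\dd f\longrightarrow\infty\qquad\text{for every }\zeta\in Z .
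\]
By \eqref{eq:H}, \eqref{eq:wy} and Fubini's theorem,
\[
\mathcal G\ge\frac14\av{\one_{\rm ordered}\,|\Delta\psi'|}\ge c\int_Z\frac{h(r_*+s_*\zeta)}{s_*}\,\mathcal A(\zeta)\dd\zeta .
\]
We use Lemma~\ref{l:weight}(1) and (3) with $\tau=|Z|/2$. They give $h(r_*+s_*\zeta)/s_*\ge c|Z|^2$ on a subset of $Z$ of length at least $|Z|/2$. Since $\mathcal A\to\infty$ in measure on $Z$, we get $\mathcal G\to\infty$. This is a contradiction.
\end{proof}

\subsection{Putting the steps together}

\begin{proof}[Proof of Theorems~\ref{thm:window} and~\ref{thm:tails}]
Theorem~\ref{thm:window} consists of Propositions~\ref{p:spread} and~\ref{p:compress}. Parts (b) and (c) of Theorem~\ref{thm:tails} are Propositions~\ref{p:none} and~\ref{p:wide}.

For part (a), Lemma~\ref{l:fixed} with constant $e$ gives an $\epsilon$-steady state $f_\epsilon$ for every $\epsilon\in(0,1]$. By Proposition~\ref{p:nonvanish}, $\sup_rf_\epsilon(|R-r|\le1)$ stays bounded away from zero as $\epsilon\to0$. Lemma~\ref{l:limit} then gives a steady state. The final assertion follows from (a) if $p\le2$ and from (b) if $p>2$.
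\end{proof}

\section{Conclusion and future research directions}\label{s:outlook}

In this model the population is held together by games between players of different strength. A narrow window removes most of these games. For a bounded window the strengths then disperse, while the ratings reflect only a fraction of order $\ell^{2/3}$ of their spread. Occasional games between distant players, at a rate as small as $|R-R'|^{-2}$, are always enough to restore a steady state. Our results leave the following questions open.
\begin{itemize}
\item \textbf{Wide bounded windows.} We do not know whether a compactly supported $w$ admits a steady state when $\ell$ is large. Theorem~\ref{thm:tails}(c) requires $w$ to decay at most exponentially.
\item \textbf{The nature of the transition.} For $p>2$ we have not shown that a single critical width separates the two regimes. Nor have we addressed uniqueness or stability of the steady states.
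\item \textbf{The spreading profile.} The exponent $1/3$ is that of the porous medium equation $\partial_tn=\partial_R^2(n^2)$. This suggests that solutions approach a self-similar profile, and that the same exponent holds in the setting of Theorem~\ref{thm:tails}(b).
\end{itemize}

\begin{thebibliography}{99}
\bibitem{Aldous} D.~Aldous. Elo ratings and the sports model: a neglected topic in applied probability? \emph{Statist. Sci.} 32 (2017), 616--629.
\bibitem{Bony} J.-M.~Bony. Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1 d'espace. \emph{Journ\'ees \'Equations aux d\'eriv\'ees partielles}, 1987.
\bibitem{CR} R.~R.~Coifman and R.~Rochberg. Another characterization of BMO. \emph{Proc. Amer. Math. Soc.} 79 (1980), 249--254.
\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao. Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\RR^3$. \emph{Comm. Pure Appl. Math.} 57 (2004), 987--1014.
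\bibitem{CT} R.~Cortez and H.~Tossounian. Convergence and stationary distribution of Elo rating systems. arXiv:2410.09180.
\bibitem{DEW} B.~D\"uring, J.~Evans and M.-T.~Wolfram. Steady states of an Elo-type rating model for players of varying strength. \emph{Kinet. Relat. Models} 17 (2024), 209--233.
\bibitem{DFW} B.~D\"uring, M.~Fischer and M.-T.~Wolfram. An Elo-type rating model for players and teams of variable strength. arXiv:2109.15046.
\bibitem{DTW} B.~D\"uring, M.~Torregrossa and M.-T.~Wolfram. Boltzmann and Fokker--Planck equations modelling the Elo rating system with learning effects. \emph{J. Nonlinear Sci.} 29 (2019), 1095--1128.
\bibitem{EKKRV} F.~Erg\"un, S.~Kannan, S.~R.~Kumar, R.~Rubinfeld and M.~Viswanathan. Spot-checkers. \emph{J. Comput. System Sci.} 60 (2000), 717--751.
\bibitem{Glicksberg} I.~L.~Glicksberg. A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. \emph{Proc. Amer. Math. Soc.} 3 (1952), 170--174.
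\bibitem{JJ} P.-E.~Jabin and S.~Junca. A continuous model for ratings. \emph{SIAM J. Appl. Math.} 75 (2015), 420--442.
\bibitem{Lions} P.-L.~Lions. The concentration-compactness principle in the calculus of variations. The locally compact case, part 1. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 109--145.
\bibitem{Nozawa} W.~Nozawa. Mean-field analysis and optimal control of a dynamic rating and matchmaking system. arXiv:2512.22038.
\bibitem{OZ} S.~Olesker-Taylor and L.~Zanetti. An analysis of Elo rating systems via Markov chains. arXiv:2406.05869.
\bibitem{TWJ} S.~Tang, Y.~Wang and C.~Jin. Is Elo rating reliable? A study under model misspecification. arXiv:2502.10985.
\bibitem{Zanetti} L.~Zanetti. Matrix concentration inequalities for time-inhomogeneous Markov chains. arXiv:2605.24445.
\end{thebibliography}

\end{document}
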